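\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\newtheorem{assumptionA}{\textbf{A}\hspace{-3pt}}
\newtheorem{assumptionB}{\textbf{B}\hspace{-3pt}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{note}{Note}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Dimension-Free Integration Of Log-Concave Densities With Discontinuous Gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be convex and $G$-Lipschitz, with no further regularity. We show that the normalising constant of $\exp(-f(x)-\mu|x|^2/2)$ can be estimated to relative error $\eps$ from $\tilde O(G^2/(\mu\eps^2))$ evaluations of $f$ and a subgradient, whatever the dimension. We prove that this is optimal up to logarithms. Annealing with the known samplers costs $\tilde O(G^4/(\mu^2\eps^2))$. Additionally, we show that the mean can be found to Euclidean error $\delta$ from $\tilde O(G^2/(\mu^2\delta^2))$ evaluations. This is again optimal, and is the cost of finding the mode. For strongly convex potentials whose gradient only obeys a linear growth bound, the cost of the normalising constant is nearly linear in the dimension. Our estimators use neither annealing nor a Markov chain targeting the density. They rest on the Parisi--Sourlas dimensional reduction, which we use to write the free energy as the expected value of a random convex minimisation problem.
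\end{abstract}

\section{Introduction}
The object of this paper is the Gibbs measure
\begin{equation}
\pi_\beta(dx)=Z_\beta^{-1}e^{-\beta U(x)}dx,\qquad U(x)=f(x)+\frac{\mu}{2}|x|^2,
\end{equation}
where $f:\R^d\to\R$ is convex, $\beta,\mu>0$, and $\nabla f$ may be discontinuous. Such measures arise as Bayesian posteriors with Laplace, hinge or total variation terms, see \cite{DMP}. Two quantities are of particular interest: the mean $\bar x_\beta$ of $\pi_\beta$, which is the usual point estimate, and the normalising constant $Z_\beta$, which is used to compare models. We ask how many evaluations of $U$ and of a subgradient are needed to compute them.

The standard route to both is sampling. Johnston and Sabanis \cite{JS} showed that the unadjusted Langevin algorithm tolerates a discontinuous gradient, with Wasserstein bias of order $1/4$ under a growth bound and of order $1/2$ under piecewise regularity. For other guarantees on subgradient and smoothed Langevin algorithms see \cite{DMM,LMS,XZ}. When $f$ is $G$-Lipschitz the natural measure of difficulty is
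\begin{equation}\label{eq:rho}
\rho:=G\sqrt{\beta/\mu},
\end{equation}
and an accurate sample can be drawn with $\tilde O(\rho^2)$ queries \cite{GLL}. (Throughout, $\tilde O$ hides logarithmic factors.) Annealing from the Gaussian uses of order $\rho^2/\eps^2$ samples to find $Z_\beta$ to relative error $\eps$, so the total cost is $\tilde O(\rho^4/\eps^2)$.

This product of a number of samples and a cost per sample is typical of the literature. For smooth potentials, normalising constants were studied in \cite{BDM} and \cite{GLLu}. The latter obtains $\tilde O(d^{4/3}/\eps^2)$ queries at fixed condition number, and a lower bound of $d^{1-o(1)}/\eps^{2-o(1)}$. The cost of a sample has since been reduced to $d^{o(1)}$ for well-conditioned targets \cite{OAI}, by an argument which needs a bounded Hessian. Without smoothness, the algorithms of \cite{CV,KV} use a number of zeroth order queries which is at least cubic in $d$. A dimension-free estimator for normalisers of Gaussian tilts, which calls an exact sampler on auxiliary tilts that need not be log-concave, is given in \cite[Proposition 13]{Tilt}. Multilevel estimators of expectations under smooth potentials are studied in \cite{EP,GLLu}.

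By contrast, the corresponding question in optimisation was settled long ago. Locating the minimiser of $U$ to within $\delta$ takes of order $G^2/(\mu^2\delta^2)$ queries in high dimension, and the subgradient method is optimal, see \cite{NY,RSS}.

In the present work we give the analogous answer for integration. Theorem \ref{th:Z} shows that $\tilde O(\rho^2/\eps^2)$ queries suffice for $Z_\beta$, with no dependence on $d$, even in the logarithms. In other words the cost per sample can be removed altogether. Theorem \ref{th:mean} shows that the mean costs no more than the minimiser, up to logarithms and at every temperature. Theorem \ref{th:growth} treats the linear growth assumption of \cite{JS}, and Theorem \ref{th:lower} shows that the first two results cannot be improved beyond logarithmic factors. We are not aware of earlier matching bounds for either problem in this class.

The main difficulty is that $f$ fluctuates under $\pi_\beta$ with variance of order $\rho^2$, so that a Monte Carlo average can afford only $\tilde O(1)$ queries per term. Estimates this cheap are very rough, and their error in the value of $f$ is far too large. We get around this in two steps. Firstly, we show that $-\log Z_\beta$ is, up to a known constant and a small error, the expectation of $\Psi(\xi)$, where $\xi$ is a Gaussian field on a two-dimensional torus and $\Psi(\xi)$ is the minimum of a strongly convex functional. Secondly, we compute $\Psi$ accurately at \emph{one} realisation of $\xi$, and recover the difference $E\Psi-\Psi(\xi)$ from derivatives of $\Psi$ alone. These derivatives are given by the minimiser, and they are only ever paired with an independent Gaussian field. Rough estimates of them are therefore enough.

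The first step is a form of the dimensional reduction of Parisi and Sourlas \cite{PS}, according to which a random elliptic equation in the plane has a Gibbs measure as its one-point law. For smooth convex potentials this was proved by Albeverio, De Vecchi and Gubinelli \cite{ADG}, building on \cite{KLP}. We need a different kernel, a finite domain, nonsmooth $f$, and an error bound for the free energy which does not depend on $d$. We therefore give a complete proof, which uses Gaussian integration by parts in place of supersymmetry. Expressing a log-partition function through randomly perturbed optimisation is also the idea behind perturb-and-MAP methods \cite{PY,HJ}, whose exact form needs one perturbation for every state. The second step combines the Maurey--Pisier rotation \cite{Pisier} with multilevel Monte Carlo \cite{Giles} applied to stochastic subgradient descent, as in \cite{ACJJS}.

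\subsection{Assumptions}
We always assume \textbf{A\ref{a:convex}} and \textbf{A\ref{a:oracle}}. For the size of the subgradients we have two alternatives: the Lipschitz assumption \textbf{A\ref{a:lip}} and the weaker growth assumption \textbf{B\ref{b:growth}}. Neither restricts the set on which the gradient jumps. The constants in the assumptions are known to the algorithm.

\begin{assumptionA}\label{a:lip}
\textbf{(Lipschitz Perturbation)} The function $f=U-\frac\mu2|\cdot|^2$ is $G$-Lipschitz, for some $G>0$.
\end{assumptionA}
\begin{assumptionB}\label{b:growth}
\textbf{(Linear Growth)} There are $m,L>0$ such that $|v|\le m+L|x|$ for all $x\in\R^d$ and $v\in\partial U(x)$.
\end{assumptionB}
\begin{assumptionA}\label{a:convex}
\textbf{(Strong Convexity)} The function $f=U-\frac\mu2|\cdot|^2$ is convex on $\R^d$.
\end{assumptionA}
\begin{assumptionA}\label{a:oracle}
\textbf{(First Order Oracle)} A query at $x$ returns $f(x)$ and $g(x)$, where $g$ is a measurable selection of the subdifferential $\partial f$.
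\end{assumptionA}

The substitution $x=y/\sqrt{\beta\mu}$ replaces $f$ by $\beta f(\cdot/\sqrt{\beta\mu})$, which is $\rho$-Lipschitz. So, except in the statements of the theorems and in Section \ref{sec:examples}, we take $\beta=\mu=1$ and $G=\rho$. We then write $\pi_f$ for the target, and
\begin{equation}
F(f):=-\log\int e^{-f}\,d\mathcal N(0,I_d)=\frac d2\log(2\pi)-\log Z_1
\end{equation}
for the free energy. The letter $c$ denotes a positive universal constant.

\subsection{Well-Posedness and Set-Up}
For $s\in\R^2$ let us define two radial functions,
\begin{equation}
K(s):=c_Ke^{-|s|}(1-|s|)_+^3,\qquad Q(s):=2\pi\int_{|s|}^\infty rK(r)\,dr,
\end{equation}
where $c_K$ is chosen so that $\int_{\R^2}K=1$, and $K(r)$ is the value of $K$ at radius $r$. Both vanish outside the unit disc. One has $Q\in C^2(\R^2)$, $Q(0)=1$ and
\begin{equation}\label{eq:QK}
\nabla Q(s)=-2\pi sK(s).
\end{equation}
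It is this relation which produces the Gibbs measure. We write $\hat K(k)=\int e^{-ik\cdot s}K(s)ds$.

\begin{prop}\label{prop:kernel}
One has
\begin{enumerate}[label=(\roman*)]
\item $0<\hat Q\le c\hat K$ and $\hat K\le1$,
\item $s\mapsto\cosh(\alpha\cdot s)K(s)$ is positive definite for every $\alpha\in\R^2$ with $|\alpha|\le1/2$.
\end{enumerate}
\end{prop}
\begin{proof}
Askey's function $(1-|x|)_+^3$ is positive definite on $\R^4$, see \cite[Theorem 6.20]{Wendland}. Extend $K$ radially to $\R^4$ and let $w$ be the Fourier transform of this extension. Then $w$ is the convolution of $(1+|\cdot|^2)^{-5/2}$ with a nonnegative integrable function, so $w>0$ and $\log w$ is $5/2$-Lipschitz. Now $Q$ is the integral of the extension over the last two coordinates, and $K$ is its restriction to the first two. Therefore
\[
\hat Q(k)=w(k,0),\qquad \hat K(k)=\frac1{4\pi^2}\int_{\R^2}w(k,y)dy\ge\frac{w(k,0)}{4\pi^2}\int_{\R^2}e^{-5|y|/2}dy .
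\]
Since $K$ is a probability density, (i) follows.

For (ii), the Fourier transform of $\cosh(\alpha\cdot s)e^{-|s|}$ on $\R^2$ is the real part of $2\pi(1+|k|^2-|\alpha|^2+2i\alpha\cdot k)^{-3/2}$. The number in brackets has argument at most $\arctan(|k|/(\frac34+|k|^2))\le\pi/6$ in absolute value, so this real part is positive. A product of positive definite functions is positive definite, and (ii) follows.
\end{proof}

Fix $\ell\ge24$ and let $\T=\R^2/\ell\mathbb Z^2$. We identify functions on $\T$ with periodic functions on $\R^2$. We write $C(\T)$ for the continuous $\R^d$-valued ones, and $\av(u)=\ell^{-2}\int_\T u$. Set
\[
Q_\ell:=\sum_{p\in\ell\mathbb Z^2}Q(\cdot+p),\qquad \kappa:=\ell^2\sum_{p\in\ell\mathbb Z^2}K(\cdot+p).
\]
Their Fourier coefficients are $\ell^{-2}\hat Q(k)$ and $\hat K(k)$, for $k\in(2\pi/\ell)\mathbb Z^2$. Let $\xi$ be the centred Gaussian field in $C(\T)$ with
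\[
E[\xi(s)\xi(t)^T]=Q_\ell(s-t)I_d .
\]
It is stationary, $\xi(s)\sim\mathcal N(0,I_d)$, and its restrictions to sets at distance greater than $1$ in $\T$ are independent.

Let $\cH\subset C(\T)$ be the Hilbert space of functions $z=\sum_k\hat z(k)e^{ik\cdot s}$ with $\|z\|^2:=\sum_k|\hat z(k)|^2/\hat K(k)<\infty$. Its reproducing kernel is $\kappa$. That is, if $\nu$ is a finite $\R^d$-valued measure on $\T$ and $\kappa\nu:=\int\kappa(\cdot-t)\nu(dt)$, then $\langle\kappa\nu,z\rangle=\int z\cdot d\nu$. Comparing Fourier coefficients by Proposition \ref{prop:kernel} (i), one obtains
\begin{equation}\label{eq:norms}
\av(|z|^2)\le\|z\|^2,\qquad E\Big(\int\xi\cdot d\nu\Big)^2\le c\ell^{-2}\|\kappa\nu\|^2 .
\end{equation}
For $\eta\in C(\T)$ we can now define the convex problem on which everything is based:
\begin{equation}\label{eq:Psi}
\cJ_\eta(z):=\av\big(f(\eta+z)\big)+\frac12\|z\|^2,\qquad \Psi(\eta):=\min_{z\in\cH}\cJ_\eta(z).
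\end{equation}

\begin{prop}\label{prop:wp}
Let \textbf{A\ref{a:lip}} and \textbf{A\ref{a:convex}} hold. Then $\cJ_\eta$ has a unique minimiser $z^\eta$. It is the only $z\in C(\T)$ for which there is a periodic measurable $g^\eta$ with
\begin{equation}\label{eq:EL}
z=-K*g^\eta,\qquad g^\eta(s)\in\partial f(\eta(s)+z(s))\ \text{ a.e.}
\end{equation}
In particular $|z^\eta(s)|\le G$ for all $s$. Setting $\nu^\eta:=\ell^{-2}g^\eta(t)dt$, one has $z^\eta=-\kappa\nu^\eta$ and
\begin{equation}\label{eq:subgrad}
\Psi(\eta')\ge\Psi(\eta)+\int(\eta'-\eta)\cdot d\nu^\eta,\qquad \eta'\in C(\T).
\end{equation}
\end{prop}
\begin{proof}
The functional $\cJ_\eta$ is continuous and $1$-strongly convex. The subgradients of $u\mapsto\av(f(u))$ on $L^2(\T,\ell^{-2}dt)$ are the measurable selections of $\partial f(u)$, see \cite{Rock}, and the adjoint of the inclusion of $\cH$ in this space is convolution with $K$. So \eqref{eq:EL} says exactly that $0\in\partial\cJ_\eta(z)$. For any $z\in\cH$, convexity gives
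\[
\cJ_{\eta'}(z)\ge\cJ_\eta(z^\eta)+\int(\eta'-\eta+z-z^\eta)\cdot d\nu^\eta+\langle z^\eta,z-z^\eta\rangle .
\]
The terms involving $z-z^\eta$ cancel, which proves \eqref{eq:subgrad}.
\end{proof}

If two $1$-strongly convex functionals differ by at most $\delta$ everywhere, then their minimisers $z,z'$ satisfy
\begin{equation}\label{eq:stab}
\|z-z'\|^2\le2\delta .
\end{equation}
Hence $z^\eta$ is continuous in $\eta$. Since $\hat K>0$, it determines $g^\eta$, which is then weakly continuous in $\eta$. All the quantities below are therefore measurable. We write $\phi^\eta:=\eta+z^\eta$. By uniqueness, $\eta\mapsto\phi^\eta$ commutes with translations, so $\phi^\xi$ is stationary.

\subsection{The Estimators}\label{sec:est}
Our only subroutine is stochastic subgradient descent on $\cJ_\eta$. Let $s_1,s_2,\dots$ be independent and uniform on $\T$, let $z_0=0$, and set
\begin{equation}\label{eq:sgd}
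g_n:=g\big(\eta(s_n)+z_{n-1}(s_n)\big),\qquad \nu_n:=\frac1n\sum_{i=1}^ng_i\delta_{s_i},\qquad z_n:=-\kappa\nu_n .
\end{equation}
Each step uses one query. By convention $\nu_{1/2}=0$ and $z_{1/2}=0$. The estimators have a single integer parameter $q\ge1$, and we take
\[
\ell:=24q,\qquad N:=\ell^22^q,\qquad M_j:=(q+1)2^{q-j},\quad j=0,\dots,q .
\]

\emph{The anchor.} Draw $\xi$, run \eqref{eq:sgd} with $\eta=\xi$, and let $\bar z:=N^{-1}\sum_{n=N}^{2N-1}z_n$. With fresh uniform points $t_i\in\T$, set
\begin{equation}
P:=2^{-q}\sum_{i=1}^{2^q}f\big(\xi(t_i)+\bar z(t_i)\big)+\frac12\|\bar z\|^2 .
\end{equation}

\emph{The corrections.} Keep the same $\xi$. Draw an independent copy $\tilde\xi$ and a uniform $\theta\in[0,\pi/2]$, and let
\begin{equation}\label{eq:rot}
\eta:=\xi\cos\theta+\tilde\xi\sin\theta,\qquad \dot\eta:=-\xi\sin\theta+\tilde\xi\cos\theta .
\end{equation}
Run \eqref{eq:sgd} on this $\eta$ for $2^j$ steps, with fresh points, and set
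\begin{equation}
X_j:=\frac\pi2\int\dot\eta\cdot d(\nu_{2^j}-\nu_{2^{j-1}}).
\end{equation}
Let $\bar X_j$ be the average of $M_j$ copies of $X_j$. All copies, at all levels, are independent given $\xi$. The estimator of the free energy is
\begin{equation}\label{eq:Fhat}
\hat F:=P+\sum_{j=0}^q\bar X_j .
\end{equation}

\emph{The mean.} Let $V_j:=\av(z_{2^j}-z_{2^{j-1}})$, where \eqref{eq:sgd} is run on a fresh copy of $\xi$. Let $\bar V_j$ be the average of $M_j$ independent copies of $V_j$, independently for each $j$, and set $\hat x:=\sum_{j=0}^q\bar V_j$.

Both $\hat F$ and $\hat x$ use at most $cq^22^q$ queries. The fields are needed only at finitely many points, which can be drawn in advance, and $\|\bar z\|^2$ is a finite sum of values of $\kappa$ times inner products of the $g_i$. So no further discretisation is involved.

\subsection{Main Theorems}
In the following statements $\beta,\mu>0$ are arbitrary, and $c$ depends on nothing, in particular not on $d$.

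\begin{thm}\label{th:Z}
Let \textbf{A\ref{a:lip}}, \textbf{A\ref{a:convex}} and \textbf{A\ref{a:oracle}} hold. Let $\rho=G\sqrt{\beta/\mu}$ and $0<\eps\le\min\{1,\rho\}$. Then there is a randomised algorithm which makes at most
\begin{equation}\label{eq:cost}
c\,\frac{\rho^2}{\eps^2}\log^2\frac{2\rho}{\eps}
\end{equation}
queries and returns $\hat Z$ with $E|\log\hat Z-\log Z_\beta|\le\eps$.
\end{thm}

\begin{thm}\label{th:mean}
Let \textbf{A\ref{a:lip}}, \textbf{A\ref{a:convex}} and \textbf{A\ref{a:oracle}} hold, and let $0<\delta\le G/\mu$. Then there is a randomised algorithm which makes at most
\[
c\,\frac{G^2}{\mu^2\delta^2}\log^4\frac{2G}{\mu\delta}
\]
queries and returns $\hat x$ with $E|\hat x-\bar x_\beta|^2\le\delta^2$.
\end{thm}

\begin{thm}\label{th:growth}
Let \textbf{B\ref{b:growth}}, \textbf{A\ref{a:convex}} and \textbf{A\ref{a:oracle}} hold, and let $0<\eps\le1$. Then the conclusion of Theorem \ref{th:Z} holds with
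\[
\rho=\frac L\mu\Big(\sqrt d+m\sqrt{\beta/\mu}+\sqrt{\log(4/\eps)}\Big).
\]
\end{thm}

\begin{thm}\label{th:lower}
There is a universal $c_0>0$ with the following properties. Consider a randomised algorithm which makes at most $n$ queries, and which must succeed for every $f$ and every oracle satisfying \textbf{A\ref{a:lip}}, \textbf{A\ref{a:convex}} and \textbf{A\ref{a:oracle}}.
\begin{enumerate}[label=(\roman*)]
\item Let $\rho=G\sqrt{\beta/\mu}\ge1$, $0<\eps\le c_0\rho$ and $d\ge\rho^2/\eps^2$. If the algorithm finds $\log Z_\beta$ to within $\eps$ with probability at least $3/4$, then
$n\ge c_0\rho^2/(\eps^2\log(2\rho/\eps))$.
\item Let $0<\delta\le c_0G/\mu$ and $d\ge G^2/(\mu\delta)^2$. If the algorithm finds $\bar x_\beta$ with mean square error at most $\delta^2$, then $n\ge c_0G^2/(\mu\delta)^2$.
\end{enumerate}
\end{thm}

\begin{rem}
By Markov's inequality and the median of independent runs, Theorem \ref{th:Z} gives $Z_\beta$ to relative error $\eps$ with probability $1-\zeta$, at the price of a further factor $c\log(2/\zeta)$.
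\end{rem}
\begin{rem}
At fixed $L/\mu$ and $\beta m^2/\mu=O(d)$, Theorem \ref{th:growth} gives $\tilde O(d/\eps^2)$ queries. This matches the lower bound of \cite{GLLu}, which holds already for smooth potentials. So in this regime arbitrary discontinuities of the gradient do not change the exponents of $d$ and $\eps$.
\end{rem}
\begin{rem}
The bound in Theorem \ref{th:mean} does not involve $\beta$. It is natural to compare this with the piecewise Lipschitz bound of \cite{JS}, which deteriorates as $\beta\to\infty$. Here the limit $\beta\to\infty$ recovers the optimal rate for nonsmooth minimisation, up to logarithms.
\end{rem}
\begin{rem}
Our results concern the number of queries. With $n$ queries, a direct implementation takes $O(n^3+n^2d)$ arithmetic operations and kernel evaluations. We have not tried to optimise this, nor the universal constants, which are large. We do not know the correct powers of the logarithms.
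\end{rem}

The estimators are justified by the following proposition, which we prove in Section \ref{sec:red}.

\begin{prop}\label{prop:main}
Let \textbf{A\ref{a:lip}} and \textbf{A\ref{a:convex}} hold, with $\beta=\mu=1$. Then for every $d\ge1$ and $\ell\ge24$
\[
|E\Psi(\xi)-F(f)|\le cG^2e^{-\ell/24},\qquad W_2\big(\mathcal L(\phi^\xi(0)),\pi_f\big)\le cGe^{-\ell/48}.
\]
\end{prop}

\section{Preliminary Bounds}\label{sec:prelim}
\begin{note}\label{note:slc}
We use three standard properties of a measure $\varpi\propto e^{-V}$ with $V$ $1$-strongly convex, see \cite{BGL}. If $u$ is $1$-Lipschitz then $\operatorname{Var}_\varpi(u)\le1$ and $\varpi(u\ge\varpi(u)+t)\le e^{-t^2/2}$. Moreover $W_2^2(\cdot,\varpi)\le2\,\mathrm{KL}(\cdot\,|\,\varpi)$.
\end{note}
\begin{note}
We call $f$ \emph{$\Lambda$-regular} if it is convex and $C^3$ with bounded third derivatives, $|\nabla f|\le G$ and $\nabla^2f\preceq\Lambda I_d$. Regularity is a device for the proofs only. The algorithm always queries the original $f$.
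\end{note}

We begin with the usual bounds for stochastic subgradient descent, as in \cite{RSS}. We then show that the minimiser $z^\eta$ depends on $\eta$ in an essentially local way, with a decay rate which does not depend on $\Lambda$.

\begin{lemma}\label{lem:sgd}
Let \textbf{A\ref{a:lip}}, \textbf{A\ref{a:convex}} and \textbf{A\ref{a:oracle}} hold, and fix $\eta\in C(\T)$. Then for all $n,N\ge1$ the iterates \eqref{eq:sgd} and their average $\bar z=N^{-1}\sum_{n=N}^{2N-1}z_n$ satisfy
\[
E\|z_n-z^\eta\|^2\le\frac{c\ell^2G^2}{n},\qquad \frac12E\|\bar z-z^\eta\|^2\le E\cJ_\eta(\bar z)-\Psi(\eta)\le\frac{c\ell^2G^2}{N}.
\]
\end{lemma}
\begin{proof}
Let $\sigma^2:=\kappa(0)G^2=K(0)\ell^2G^2$, so that $\|z_n\|,\|z^\eta\|\le\sigma$. One has $z_n=z_{n-1}-y_n/n$ with $y_n:=z_{n-1}+\kappa(\cdot-s_n)g_n$. Here $\|y_n\|\le2\sigma$, and the conditional mean of $y_n$ given the past belongs to $\partial\cJ_\eta(z_{n-1})$. Write $D_n:=E\|z_n-z^\eta\|^2$ and $\Delta_n:=E\cJ_\eta(z_n)-\Psi(\eta)$. Expanding the square and using strong convexity,
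\begin{equation}\label{eq:rec}
2\Delta_{n-1}+nD_n\le(n-1)D_{n-1}+4\sigma^2/n .
\end{equation}
Since $2\Delta_{n-1}\ge D_{n-1}$, it follows that $n(n-1)D_n\le(n-1)(n-2)D_{n-1}+4\sigma^2$ for $n\ge2$. Hence $D_n\le4\sigma^2/n$, which is also true for $n=1$. Summing \eqref{eq:rec} over $N<n\le2N$ gives $\sum_{n=N}^{2N-1}\Delta_n\le4\sigma^2$, and the second claim follows by convexity.
\end{proof}

From now on $K$ also denotes convolution with $K$ on $\R^2$, and we identify integral operators with their kernels. The next proof is the conjugation argument of Combes and Thomas \cite{CT}.

\begin{lemma}\label{lem:green}
Let $H$ be a measurable field of symmetric $d\times d$ matrices on $\R^2$ with $0\preceq H\preceq\Lambda I_d$, acting by multiplication. Then $\Gamma:=(1+KH)^{-1}K$ is well defined on $L^2(\R^2;\R^d)$. It has a continuous kernel with $\Gamma(s,t)^T=\Gamma(t,s)$ and, in operator norm,
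\begin{equation}\label{eq:decay}
|\Gamma(s,t)|\le c(1+\Lambda)e^{-|s-t|/2}.
\end{equation}
On measurable functions of polynomial growth, $1+KH$ has the inverse $R:=1-\Gamma H$. With $R^T:=1-H\Gamma$, one has on such functions
\begin{equation}\label{eq:res}
RK=\Gamma=KR^T,\qquad \Gamma(1+HK)=K .
\end{equation}
\end{lemma}
\begin{proof}
The operator $T:=H^{1/2}KH^{1/2}$ is nonnegative. Set
\[
\Gamma:=K-KH^{1/2}(1+T)^{-1}H^{1/2}K .
\]
This is self-adjoint, and multiplying out gives $(1+KH)\Gamma=K=\Gamma(1+HK)$. For unit vectors $v,v'$ let $b_s:=H^{1/2}K(\cdot-s)v$ and $b_t':=H^{1/2}K(\cdot-t)v'$. Then
\[
v\cdot\Gamma(s,t)v'=K(s-t)\,v\cdot v'-\langle b_s,(1+T)^{-1}b'_t\rangle_{L^2},
\]
which is continuous in $(s,t)$.

Suppose first that $H$ has compact support, and work in $L^2$ of this support. Let $w$ be multiplication by $e^{\alpha\cdot s}$, with $|\alpha|\le1/2$. Then $wTw^{-1}=H^{1/2}K_\alpha H^{1/2}$, where $K_\alpha$ is convolution with $e^{\alpha\cdot s}K(s)$. The symmetric part of $K_\alpha$ is nonnegative by Proposition \ref{prop:kernel} (ii). So $(1+wTw^{-1})^{-1}$ has norm at most $1$, and
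\[
|\langle b_s,(1+T)^{-1}b'_t\rangle_{L^2}|\le\|w^{-1}b_s\|_{L^2}\|wb'_t\|_{L^2}\le c\Lambda e^{-\alpha\cdot(s-t)} .
\]
Optimising over $\alpha$ proves \eqref{eq:decay}. For general $H$, restrict $H$ to a large disc and use the strong convergence of $(1+T)^{-1}$ as the disc grows.

By \eqref{eq:decay}, the identities $(1+KH)\Gamma=K=\Gamma(1+HK)$ extend to functions of polynomial growth. They imply $R(1+KH)=(1+KH)R=1$ and \eqref{eq:res}.
\end{proof}

\begin{lemma}\label{lem:local}
Let $f$ be $\Lambda$-regular. Let $\eta,\eta'$ be continuous and periodic, possibly with different periods, and suppose that they agree on the disc $D\subset\R^2$ with centre $s$ and radius $r$. Then
\[
|z^\eta(s)-z^{\eta'}(s)|\le cG(1+\Lambda)e^{-r/3}.
\]
\end{lemma}
\begin{proof}
Let $u:=z^\eta-z^{\eta'}$. On $D$ one has $\phi^\eta-\phi^{\eta'}=u$. Therefore
\[
\nabla f(\phi^\eta)-\nabla f(\phi^{\eta'})=Hu+e,\qquad H:=1_D\int_0^1\nabla^2f(\phi^{\eta'}+\lambda u)\,d\lambda,
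\]
where $e$ vanishes on $D$ and $|e|\le2G$. By \eqref{eq:EL}, $(1+KH)u=-Ke$. Since $u$ is bounded, Lemma \ref{lem:green} gives $u=-\Gamma e$, and it remains to integrate \eqref{eq:decay} over the complement of $D$.
\end{proof}

\begin{lemma}\label{lem:diff}
Let $f$ be $\Lambda$-regular. Then $\eta\mapsto\phi^\eta$ is a $C^1$ map of $C(\T)$ with bounded derivative. The derivative is the operator $R$ of Lemma \ref{lem:green} for $H=\nabla^2f(\phi^\eta)$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:wp}, this map is the inverse of the $C^1$ map $\phi\mapsto\phi+K*\nabla f(\phi)$, whose derivative is $1+KH$. As $H$ is periodic, $\Gamma(s+p,t+p)=\Gamma(s,t)$ for $p\in\ell\mathbb Z^2$. So $R$ maps $C(\T)$ to itself, with norm bounded uniformly in $\eta$ by \eqref{eq:decay}. The inverse function theorem now applies.
\end{proof}

\section{Reduction Bounds}\label{sec:red}
In this section we prove Proposition \ref{prop:main}. The strategy is as follows. Lemma \ref{lem:ibp} is an integration by parts formula for translations of $\xi$. In Lemma \ref{lem:response} we combine it with \eqref{eq:QK} to express the spatial derivative of a correlation of $\phi^\xi$ through the kernel $\Gamma$. In Lemma \ref{lem:limit} we integrate this identity along rays and obtain the Stein equation of $\pi_f$ in the limit $\ell\to\infty$. Constants in that limit may depend on $d$. The dimension-free rate then comes from Lemma \ref{lem:local}.

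Let $\tau_s\eta:=\eta(\cdot+s)$. The derivative of a $C^1$ functional on $C(\T)$ is an $\R^d$-valued measure on $\T$.

\begin{lemma}\label{lem:ibp}
Let $\mathcal A,\mathcal B:C(\T)\to\R$ be $C^1$ with bounded derivatives. Then for $i=1,2$
\[
\partial_{s_i}E[\mathcal A(\xi)\mathcal B(\tau_s\xi)]=E\iint\partial_iQ_\ell(t+s-u)\;D\mathcal B(\tau_s\xi)(dt)\cdot D\mathcal A(\xi)(du).
\]
\end{lemma}
\begin{proof}
Let $\xi_n$ be the Fourier series of $\xi$ truncated to $|k|\le n$, and let $Q_{\ell,n}I_d$ be its covariance. Write $\xi_n=\sum_aW_ae_a$, where $W$ is a standard Gaussian vector and the $e_a$ are multiples of sines and cosines times coordinate vectors. Translation in direction $i$ rotates each sine--cosine pair. So $\partial_i\xi_n=\sum_a(MW)_ae_a$ for an antisymmetric matrix $M$, and
\begin{equation}\label{eq:M}
\sum_{a,b}M_{ab}e_a(t)e_b(u)^T=E[\partial_i\xi_n(t)\xi_n(u)^T]=\partial_iQ_{\ell,n}(t-u)I_d .
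\end{equation}
For Lipschitz $C^1$ functions $a,b$ of $W$ one has
\[
E[a(W)\nabla b(W)\cdot MW]=E[\nabla b(W)\cdot M\nabla a(W)].
\]
Indeed, for smooth $b$ this is Gaussian integration by parts, since $\operatorname{tr}(M\nabla^2b)=0$, and the general case follows by mollification. Taking $a(W)=\mathcal A(\xi_n)$ and $b(W)=\mathcal B(\tau_s\xi_n)$ and using \eqref{eq:M} proves the lemma for $\xi_n$.

By the It\^o--Nisio theorem, $\xi_n\to\xi$ in $C(\T)$ almost surely and in $L^2$. Since $Q_\ell$ is $C^2$ with nonnegative Fourier coefficients, $\sum_k(1+|k|^2)\hat Q(k)<\infty$, and so $\nabla Q_{\ell,n}\to\nabla Q_\ell$ uniformly. We may therefore pass to the limit in the identity integrated in $s_i$. The limiting right hand side is continuous in $s$, which gives the result.
\end{proof}

\begin{lemma}\label{lem:response}
Let $f$ be $\Lambda$-regular and let $A,B:\R^d\to\R$ be $C^1$ with bounded gradients. Write $\phi=\phi^\xi$, let $\Gamma$ correspond to $H=\nabla^2f(\phi)$, and set
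\[
\chi(s):=E[A(\phi(0))B(\phi(s))],\qquad r(s):=E[\nabla B(\phi(s))\cdot\Gamma(s,0)\nabla A(\phi(0))].
\]
Then
\begin{equation}\label{eq:fdt}
\nabla\chi(s)=-2\pi\sum_{p\in\ell\mathbb Z^2}(s-p)\,r(s-p).
\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:ibp} to $\mathcal A(\eta)=A(\phi^\eta(0))$ and $\mathcal B(\eta)=B(\phi^\eta(0))$, noting that $\mathcal B(\tau_s\xi)=B(\phi(s))$. Let $\partial_iQ$ denote convolution with $\partial_iQ$ on $\R^2$. By Lemma \ref{lem:diff}, the definition of $Q_\ell$ and the periodicity of $H$,
\begin{equation}\label{eq:chi1}
\partial_i\chi(s)=\sum_{p\in\ell\mathbb Z^2}E\big[\nabla B(\phi(s))\cdot(R\,\partial_iQ\,R^T)(s,p)\,\nabla A(\phi(0))\big].
\end{equation}
All sums and integrals here converge absolutely by \eqref{eq:decay}. Let $Y$ be multiplication by the $i$th coordinate on $\R^2$. Then \eqref{eq:QK} reads $\partial_iQ=-2\pi(YK-KY)$. Since $Y$ commutes with $H$, \eqref{eq:res} gives
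\[
R(YK-KY)R^T=(1-\Gamma H)Y\Gamma-\Gamma Y(1-H\Gamma)=Y\Gamma-\Gamma Y .
\]
Both sides have continuous kernels. So the kernel in \eqref{eq:chi1} equals $-2\pi(s-p)_i\Gamma(s,p)$. Finally $\Gamma(s,p)=\Gamma(s-p,0)$ and $\phi(s)=\phi(s-p)$, and \eqref{eq:fdt} follows.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $f$ be $\Lambda$-regular. Then $\mathcal L(\phi^\xi(0))\to\pi_f$ weakly as $\ell\to\infty$.
\end{lemma}
\begin{proof}
Fix $A\in C^1_c(\R^d)$ and $j\le d$, and let $B(x):=\partial_jU(x)=x_j+\partial_jf(x)$. We use the notation of Lemma \ref{lem:response}. Errors $o(1)$ are as $\ell\to\infty$ with $A$ and $f$ fixed.

\textit{Step i)} By \eqref{eq:decay}, $|r(s)|$ is at most a multiple of $e^{-|s|/2}$, uniformly in $\ell$. So for $|s|\le\ell/4$ the terms $p\ne0$ in \eqref{eq:fdt} sum to $O(e^{-\ell/4})$. Integrate \eqref{eq:fdt} along the ray from $0$ to $\ell\omega/4$, and average over unit vectors $\omega$. The factor $2\pi|s|$ is the area element in polar coordinates, so
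\begin{equation}\label{eq:rays}
\frac1{2\pi}\int_{|\omega|=1}\chi(\ell\omega/4)\,d\omega-\chi(0)=-\int_{\R^2}r(s)\,ds+o(1).
\end{equation}

\textit{Step ii)} Let $\mathbf e_j$ be the $j$th coordinate vector, regarded as a constant function, so that $K\mathbf e_j=\mathbf e_j$. Then \eqref{eq:res} gives $\Gamma(1+H)\mathbf e_j=\mathbf e_j$. Since $\nabla B(\phi(s))=(1+H(s))\mathbf e_j$ and $\Gamma$ is symmetric,
\begin{equation}\label{eq:intr}
\int_{\R^2}r(s)\,ds=E\big[\nabla A(\phi(0))\cdot(\Gamma(1+H)\mathbf e_j)(0)\big]=E\,\partial_jA(\phi(0)).
\end{equation}

\textit{Step iii)} We show that $\chi(s)=o(1)$ uniformly over $|s|=\ell/4$. Taking expectations in \eqref{eq:EL} and using stationarity gives $E\phi(s)=-E\nabla f(\phi(s))$, that is, $EB(\phi(s))=0$. Now condition on the restriction of $\xi$ to the disc of radius $\ell/10$ around $0$. Applying Lemma \ref{lem:local} to two conditionally independent copies of $\xi$ shows that $\phi(0)$ is almost surely within $cG(1+\Lambda)e^{-\ell/30}$ of its conditional expectation. The same holds at $s$. The two discs are at distance $\ell/20>1$ in $\T$, so the two conditional expectations are independent. As $A$ is bounded, $A$ and $B$ are Lipschitz, and $E|B(\phi(s))|$ is bounded uniformly in $\ell$, one obtains
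\[
\chi(s)=EA(\phi(0))\,EB(\phi(s))+o(1)=o(1).
\]

Substituting this and \eqref{eq:intr} into \eqref{eq:rays} gives
\[
E\big[(A\,\partial_jU-\partial_jA)(\phi(0))\big]=o(1).
\]
The laws of $\phi(0)$ are tight, because $|\phi(0)-\xi(0)|\le G$. Any limit point $\varpi$ satisfies $\int(A\partial_jU-\partial_jA)d\varpi=0$ for all $A$ and $j$. Replacing $A$ by $Ae^U$, we see that $e^U\varpi$ has vanishing distributional gradient. Hence $\varpi=\pi_f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
\textit{Step i)} Let $f$ be $\Lambda$-regular. For $\ell'>\ell$, the Gaussian fields with periods $\ell$ and $\ell'$ have the same law on the disc of radius $\ell/4$, since there both have covariance $QI_d$. Couple them so that they agree on this disc. By Lemma \ref{lem:local}, the two values of $\phi(0)$ then differ by at most $cG(1+\Lambda)e^{-\ell/12}$. Letting $\ell'\to\infty$, Lemma \ref{lem:limit} and the lower semicontinuity of $W_2$ give
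\begin{equation}\label{eq:Wreg}
W_2\big(\mathcal L(\phi^\xi(0)),\pi_f\big)\le cG(1+\Lambda)e^{-\ell/12}.
\end{equation}

For $\lambda\in[0,1]$ the function $\lambda f$ is also $\Lambda$-regular. Let $\Psi_\lambda$ and $\phi_\lambda$ be the corresponding minimum value and field, at $\eta=\xi$. As a minimum of affine functions, $\lambda\mapsto\Psi_\lambda$ is concave, and $\av(f(\phi_\lambda))$ is a supergradient at $\lambda$. This supergradient is bounded by $|f(0)|+G\av(|\xi|)+G^2$, and $\Psi_0=0$. By stationarity, and by differentiating $F(\lambda f)$ in $\lambda$, one has
\[
E\Psi(\xi)=\int_0^1Ef(\phi_\lambda(0))\,d\lambda,\qquad F(f)=\int_0^1\pi_{\lambda f}(f)\,d\lambda .
\]
Applying \eqref{eq:Wreg} to $\lambda f$ therefore yields
\begin{equation}\label{eq:Freg}
|E\Psi(\xi)-F(f)|\le cG^2(1+\Lambda)e^{-\ell/12}.
\end{equation}

\textit{Step ii)} For general $f$, let $\delta:=G^2e^{-\ell/24}$. Take the Moreau envelope of $f$ with parameter $\delta/G^2$, and mollify it at radius $\delta/(2G)$. The result $f_\delta$ is $\Lambda$-regular with $\Lambda=e^{\ell/24}$, and $|f-f_\delta|\le\delta$ everywhere. Replacing $f$ by $f_\delta$ changes both $\Psi(\xi)$ and $F$ by at most $\delta$, so the first claim follows from \eqref{eq:Freg}.

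By \eqref{eq:stab}, \eqref{eq:norms} and stationarity, the same replacement changes $\phi^\xi(0)$ by at most $\sqrt{2\delta}$ in $L^2$. Moreover $d\pi_{f_\delta}/d\pi_f\le e^{2\delta}$, so that $W_2^2(\pi_{f_\delta},\pi_f)\le4\delta$ by Note \ref{note:slc}. The second claim now follows from \eqref{eq:Wreg}.
\end{proof}

\section{Proofs of Theorems \ref{th:Z}, \ref{th:mean}, \ref{th:growth} and \ref{th:lower}}
Since $\ell=24q$, Proposition \ref{prop:main} gives
\begin{equation}\label{eq:bias}
|E\Psi(\xi)-F(f)|\le c\,h^2,\qquad W_2\big(\mathcal L(\phi^\xi(0)),\pi_f\big)\le c\,h,\qquad h:=G2^{-q/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:Z}]
We show that the estimator \eqref{eq:Fhat} satisfies $E|\hat F-F(f)|\le ch$ whenever $h\le1$. The theorem follows on taking the smallest $q\ge1$ with $h\le1$ and $ch\le\eps$, since the number of queries is at most $cq^22^q$. Let us split the error as
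\begin{align}
\hat F-F(f)&=\big(P-\Psi(\xi)\big)+\Big(\sum_{j=0}^q\bar X_j-E\Psi(\xi)+\Psi(\xi)\Big)+\big(E\Psi(\xi)-F(f)\big)\nonumber\\
&=:r_1+r_2+r_3 .\label{eq:split}
\end{align}
By \eqref{eq:bias} one has $|r_3|\le ch$.

For $r_1$, Lemma \ref{lem:sgd} with $N=\ell^22^q$ gives
\begin{equation}\label{eq:opt}
E|\cJ_\xi(\bar z)-\Psi(\xi)|\le ch^2,\qquad E\|\bar z-z^\xi\|^2\le ch^2 .
\end{equation}
Given $\xi$ and $\bar z$, the anchor $P$ is a Monte Carlo estimate of $\cJ_\xi(\bar z)$ from $2^q$ points. Bounding its variance by the second moment about the constant $\pi_f(f)$, and using \eqref{eq:norms} and stationarity,
\begin{align*}
E\big(P-\cJ_\xi(\bar z)\big)^2&\le2^{-q}E\av\big((f(\xi+\bar z)-\pi_f(f))^2\big)\\
&\le3\cdot2^{-q}\Big(G^2E\|\bar z-z^\xi\|^2+G^2W_2^2\big(\mathcal L(\phi^\xi(0)),\pi_f\big)+\operatorname{Var}_{\pi_f}(f)\Big).
\end{align*}
By \eqref{eq:opt}, \eqref{eq:bias} and Note \ref{note:slc}, the right hand side is at most $ch^2(h^2+1)$. Therefore $E|r_1|\le ch$.

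For $r_2$, regard $\eta$ in \eqref{eq:rot} as a function of $\theta$, with derivative $\dot\eta$. The map $\theta\mapsto\Psi(\eta)$ is Lipschitz. By \eqref{eq:subgrad}, its derivative equals $\int\dot\eta\cdot d\nu^\eta$ wherever it exists. Integrating over $[0,\pi/2]$ gives $\Psi(\tilde\xi)-\Psi(\xi)$, and so
\begin{equation}\label{eq:MP}
E\Big[\frac\pi2\int\dot\eta\cdot d\nu^\eta\,\Big|\,\xi\Big]=E\Psi(\xi)-\Psi(\xi).
\end{equation}
Now we do not condition on $\xi$. For each $\theta$, the fields $\eta$ and $\dot\eta$ are then independent copies of $\xi$. The measures $\nu_n$ and $\nu^\eta$ are functions of $\eta$ and the points $s_i$, so they are independent of $\dot\eta$. Hence \eqref{eq:norms} and Lemma \ref{lem:sgd} give
\begin{equation}\label{eq:key}
E\Big(\int\dot\eta\cdot d(\nu_n-\nu^\eta)\Big)^2\le c\ell^{-2}E\|z_n-z^\eta\|^2\le\frac{cG^2}{n}.
\end{equation}
It follows that $EX_j^2\le cG^22^{-j}$ for $j\ge1$. The same holds for $j=0$, as $\|z_1\|^2\le c\ell^2G^2$.

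The conditional means of the $X_j$ telescope. So by \eqref{eq:MP}, Jensen's inequality and \eqref{eq:key},
\[
E\big(E[r_2\,|\,\xi]\big)^2=E\Big(E\Big[\frac\pi2\int\dot\eta\cdot d(\nu_{2^q}-\nu^\eta)\,\Big|\,\xi\Big]\Big)^2\le ch^2 .
\]
Since all the copies are independent given $\xi$,
\[
E\operatorname{Var}(r_2\,|\,\xi)\le\sum_{j=0}^q\frac{EX_j^2}{M_j}\le\sum_{j=0}^q\frac{cG^22^{-j}}{(q+1)2^{q-j}}=ch^2 .
\]
Thus $E|r_2|\le ch$. Substituting the three bounds into \eqref{eq:split} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mean}]
By stationarity $E\av(z^\xi)=E\phi^\xi(0)$, which by \eqref{eq:bias} is within $ch$ of the mean $\bar x$ of $\pi_f$. By \eqref{eq:norms} and Lemma \ref{lem:sgd},
\[
E|\av(z_n-z^\xi)|^2\le c\ell^2G^2/n,\qquad E|V_j|^2\le c\ell^2G^22^{-j}.
\]
Since $E\hat x=E\av(z_{2^q})$, it follows that
\[
E|\hat x-\bar x|^2\le|E\hat x-\bar x|^2+\sum_{j=0}^q\frac{E|V_j|^2}{M_j}\le cq^2G^22^{-q}.
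\]
In the original variables this bound is $cq^22^{-q}\rho^2/(\beta\mu)=cq^22^{-q}G^2/\mu^2$. Take the smallest $q$ for which it is at most $\delta^2$. Then $q\le c\log(2G/(\mu\delta))$ and $2^q\le cq^2G^2/(\mu\delta)^2$, which gives the stated number of queries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:growth}]
After rescaling, \textbf{B\ref{b:growth}} holds with $m'=m\sqrt{\beta/\mu}$ and $L'=L/\mu$. Strong convexity implies that $L'\ge1$, and that the minimiser $x_*$ of $U$ satisfies $|x_*|\le m'$. Let
\[
r_0:=m'+\sqrt d+\sqrt{2\log(4/\eps)},\qquad G':=7L'r_0 ,
\]
so that $f$ is $G'$-Lipschitz on $\{|x|\le3r_0\}$. The cone $u(x):=f(0)+3G'|x|-4G'r_0$ satisfies $u\le f$ on $\{|x|\le r_0\}$ and $u\ge f$ on $\{2r_0\le|x|\le3r_0\}$. We may therefore define
\[
\tilde f:=\max\{f,u\}\ \text{ on }\{|x|<3r_0\},\qquad \tilde f:=u\ \text{ on }\{|x|>2r_0\}.
\]
This function is locally convex, hence convex. It is $3G'$-Lipschitz and equals $f$ on $\{|x|\le r_0\}$. Once $f(0)$ is known, a query to $\tilde f$ costs at most one query to $f$.

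The potentials of $\pi_f$ and $\pi_{\tilde f}$ are both $1$-strongly convex with minimiser $x_*$. Under either measure, integration by parts gives $E|x-x_*|^2\le d$. By Note \ref{note:slc}, both measures then give mass at most $\eps/4$ to $\{|x|>r_0\}$. Hence $|F(f)-F(\tilde f)|\le-\log(1-\eps/4)\le\eps/2$, and it remains to apply Theorem \ref{th:Z} to $\tilde f$ with accuracy $\eps/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
As in \cite{GLLu} we reduce to estimating the bias of a coin. The hard functions are maxima of coordinates, as in \cite{NY}. Label the first $D+1\le d$ coordinates $0,\dots,D$, and for $S\subset\{1,\dots,D\}$ let
\[
f_S(x):=G\max_{i\in S\cup\{0\}}x_i .
\]
The oracle returns the subgradient $G\mathbf e_i$ for the smallest maximising index $i$. We draw $S$ by tossing an independent coin for each index, with success probability $a\ge1/2$.

To answer a query, go through the indices in decreasing order of $x_i$, breaking ties by increasing index, and inspect their coins until a member of $S\cup\{0\}$ is reached. Given the past, each newly inspected coin is a success with probability $a$, and a success ends the query. So $n$ queries inspect at most $2n$ coins in expectation, and the output depends only on these coins and the algorithm's own randomness.

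\textit{Step i)} We first bound the sensitivity of the free energy to $k:=|S|+1$. With $\Phi$ the standard normal distribution function, $F(f_S)=\mathcal F(k)$, where for real $k\ge1$
\[
\mathcal F(k):=-\log\int_\R Ge^{-Gu}\Phi(u)^kdu .
\]
Let $E_k$ be the expectation under the density proportional to $e^{-Gu}\Phi(u)^k$. Differentiation in $k$ and integration by parts in $u$ give
\[
\mathcal F'(k)=E_k[-\log\Phi],\qquad G=E_k[k\Phi'/\Phi].
\]
Let $u_k:=\sqrt{2\log(2k)}$. We bound $\Phi'/\Phi$ on three ranges, using the Mills ratio bound $\Phi'(u)\le(1+u)(1-\Phi(u))$ for $u\ge0$.
\begin{itemize}
\item For $u\le0$, one has $\Phi'/\Phi\le1+|u|$ and $-\log\Phi\ge\log2+u^2/2$.
\item For $0\le u\le u_k$, one has $\Phi'/\Phi\le2(1+u_k)(-\log\Phi)$.
\item For $u>u_k$, one has $k\Phi'/\Phi\le2k\Phi'(u_k)<1/2$.
\end{itemize}
Therefore $G\le cu_kk\mathcal F'(k)+1/2$, and as $G\ge1$,
\begin{equation}\label{eq:sens}
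k\mathcal F'(k)\ge\frac{G}{c\sqrt{\log(2k)}} .
\end{equation}

\textit{Step ii)} We prove (i). Let $b:=c_1(\eps/G)\sqrt{\log(2G/\eps)}$ with $c_1\ge8$ a large constant, and let $D:=\lceil32/b^2\rceil$. If $c_0$ is small enough in terms of $c_1$, then $b\le1/4$ and $D+1\le G^2/\eps^2$. Consider the two hypotheses $a=1/2$ and $a=1/2+b$. By Chebyshev's inequality, under each of them $||S|-aD|\le bD/4$ with probability at least $7/8$. Values of $k$ in these two ranges differ by at least $bD/2$, and are at most $2D$. So by \eqref{eq:sens} the corresponding free energies differ by at least $Gb/(c\sqrt{\log(4D)})$. This exceeds $2\eps$ if $c_1$ is large enough.

The algorithm thus yields a test which is correct with probability at least $5/8$ under each hypothesis. So the two laws of its transcript are at total variation distance at least $1/4$. By the chain rule, their relative entropy is at most
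\[
2n\,\mathrm{KL}\big(\mathrm{Ber}(\tfrac12)\,|\,\mathrm{Ber}(\tfrac12+b)\big)=-n\log(1-4b^2)\le8nb^2 .
\]
Pinsker's inequality gives $n\ge1/(64b^2)$, which proves (i).

\textit{Step iii)} We prove (ii). In the rescaled variables the required accuracy is $\eps:=\delta\sqrt{\beta\mu}$, and the ratio $G/(\mu\delta)$ becomes $G/\eps$. Take $a=1/2$ and $D:=\lfloor G^2/(65\eps^2)\rfloor\ge1$. By integration by parts and symmetry, the mean of $\pi_{f_S}$ is
\[
-\pi_{f_S}(\nabla f_S)=-\frac Gk\sum_{i\in S\cup\{0\}}\mathbf e_i .
\]
Given the output $\hat x$, guess that $i\in S$ exactly when $\hat x_i<-G/(2D+2)$. Each wrong guess contributes at least $G^2/(2D+2)^2$ to the squared error. The coins which were not inspected are fair given the transcript, so the expected number of wrong guesses is at least $(D-2n)/2$. If $n\le D/4$, the mean square error is then at least $G^2/(64D)>\eps^2$. Hence $n>D/4$, which proves (ii).
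\end{proof}

\section{Examples}\label{sec:examples}
A Gaussian factor with arbitrary centre and covariance is brought to our form by an affine change of variables. We consider two models in which the gradient is discontinuous.

\subsection{Bayesian inference with a Laplacian likelihood}
Following the example in \cite{JS}, take a prior $\theta\sim\mathcal N(\theta_0,\Sigma)$ on $\R^d$ and observations $y_1,\dots,y_k\in\R^d$, with likelihood proportional to $\exp(-b^{-1}\sum_i|y_i-\theta|)$. Let $\sigma^2$ be the largest eigenvalue of $\Sigma$, and write $\theta=\theta_0+\Sigma^{1/2}x$. The posterior of $x$ is then $\pi_f$ for
\[
f(x)=b^{-1}\sum_{i=1}^k|y_i-\theta_0-\Sigma^{1/2}x|,
\]
which is convex and $(k\sigma/b)$-Lipschitz. For $d\ge2$ its gradient is not piecewise Lipschitz, but this plays no role here. By Theorem \ref{th:Z}, the model evidence can be computed to relative error $\eps$ with $\tilde O(k^2\sigma^2/(b^2\eps^2))$ queries. This number does not depend on $d$ or on the small eigenvalues of $\Sigma$.

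\subsection{Total variation denoising}
Let $y\in\R^d$ be a noisy image on a graph with $d$ vertices and maximum degree $\Delta$. Take $\beta=1$ and
\[
U(x)=\lambda\sum_{i\sim j}|x_i-x_j|+\frac{|x-y|^2}{2\sigma^2},
\]
where the sum is over edges. After translating by $y$, \textbf{A\ref{a:lip}} and \textbf{A\ref{a:convex}} hold with $G=\lambda\Delta\sqrt d$ and $\mu=\sigma^{-2}$. Theorem \ref{th:Z} gives the normalising constant with $\tilde O(\lambda^2\Delta^2\sigma^2d/\eps^2)$ queries. Theorem \ref{th:mean}, with $\delta=\delta_0\sqrt d$, gives the posterior mean with root mean square error $\delta_0$ per pixel from $\tilde O(\lambda^2\Delta^2\sigma^4/\delta_0^2)$ queries, whatever the size of the image.

\begin{thebibliography}{99}
\bibitem{ADG} S. Albeverio, F. C. De Vecchi and M. Gubinelli. Elliptic stochastic quantization. \emph{Ann. Probab.} 48, 2020.
\bibitem{ACJJS} H. Asi, Y. Carmon, A. Jambulapati, Y. Jin and A. Sidford. Stochastic bias-reduced gradient methods. \emph{NeurIPS}, 2021.
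\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{BDM} N. Brosse, A. Durmus and \'E. Moulines. Normalizing constants of log-concave densities. \emph{Electron. J. Stat.} 12, 2018.
\bibitem{CT} J. M. Combes and L. Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.} 34, 1973.
\bibitem{CV} B. Cousins and S. Vempala. Gaussian cooling and $O^*(n^3)$ algorithms for volume and Gaussian volume. \emph{SIAM J. Comput.} 47, 2018.
\bibitem{Tilt} The dimension-free query complexity of exact Gaussian tilting. arXiv:2612.35381, 2026.
\bibitem{DMM} A. Durmus, S. Majewski and B. Miasojedow. Analysis of Langevin Monte Carlo via convex optimization. \emph{J. Mach. Learn. Res.} 20, 2019.
\bibitem{DMP} A. Durmus, \'E. Moulines and M. Pereyra. Efficient Bayesian computation by proximal Markov chain Monte Carlo: when Langevin meets Moreau. \emph{SIAM J. Imaging Sci.} 11, 2018.
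\bibitem{EP} M. Eg\'ea and F. Panloup. Multilevel-Langevin pathwise average for Gibbs approximation. arXiv:2109.07753, 2021.
\bibitem{GLLu} R. Ge, H. Lee and J. Lu. Estimating normalizing constants for log-concave distributions: algorithms and lower bounds. \emph{STOC}, 2020.
\bibitem{Giles} M. B. Giles. Multilevel Monte Carlo path simulation. \emph{Oper. Res.} 56, 2008.
\bibitem{GLL} S. Gopi, Y. T. Lee and D. Liu. Private convex optimization via exponential mechanism. \emph{COLT}, 2022.
\bibitem{HJ} T. Hazan and T. Jaakkola. On the partition function and random maximum a-posteriori perturbations. \emph{ICML}, 2012.
\bibitem{JS} T. Johnston and S. Sabanis. Convergence of the unadjusted Langevin algorithm for discontinuous gradients. arXiv:2312.01950, 2023.
\bibitem{KLP} A. Klein, L. J. Landau and J. F. Perez. Supersymmetry and the Parisi--Sourlas dimensional reduction: a rigorous proof. \emph{Comm. Math. Phys.} 94, 1984.
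\bibitem{KV} Y. Kook and S. Vempala. Sampling and integration of logconcave functions by algorithmic diffusion. \emph{STOC}, 2025.
\bibitem{LMS} I. Lytras, N. Makras and S. Sabanis. The tamed subgradient unadjusted Langevin algorithm beyond convexity. arXiv:2608.06283, 2026.
\bibitem{NY} A. Nemirovski and D. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.
\bibitem{OAI} OpenAI. Subpolynomial query complexity for well-conditioned log-concave sampling. Preprint, github.com/openai/math, 2026.
\bibitem{PY} G. Papandreou and A. Yuille. Perturb-and-MAP random fields: using discrete optimization to learn and sample from energy models. \emph{ICCV}, 2011.
\bibitem{PS} G. Parisi and N. Sourlas. Random magnetic fields, supersymmetry, and negative dimensions. \emph{Phys. Rev. Lett.} 43, 1979.
\bibitem{Pisier} G. Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206. Springer, 1986.
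\bibitem{RSS} A. Rakhlin, O. Shamir and K. Sridharan. Making gradient descent optimal for strongly convex stochastic optimization. \emph{ICML}, 2012.
\bibitem{Rock} R. T. Rockafellar. Integrals which are convex functionals. \emph{Pacific J. Math.} 24, 1968.
\bibitem{Wendland} H. Wendland. \emph{Scattered Data Approximation}. Cambridge University Press, 2005.
\bibitem{XZ} Y. Xin and Z. Zhang. Near-linear accuracy bounds for Moreau--Yosida unadjusted Langevin sampling. arXiv:2609.40193, 2026.
\end{thebibliography}
\end{document}
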